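\documentclass[pra,twocolumn,floatfix,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\da}{^\dagger}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\inp}{^{\rm in}}
\newcommand{\out}{^{\rm out}}
\newcommand{\gLC}{\gamma_{LC}}
\newcommand{\SNR}{\mathrm{SNR}}

\begin{document}

\title{Optics-assisted radio-frequency sensing at the ultimate limit set by a hot waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the capacitance of an rf resonator can be measured through a waveguide with $n$ thermal photons per mode, whose output is homodyned with efficiency $\eta$. For every protocol, including adaptive, nonreciprocal and non-Gaussian ones, the waveguide limits the precision as would an unobserved bath with a coupling rate reduced by the factor $(1-\eta)/(1+2\eta n)$. At large photon number this limit is attained by a three-mode optoelectromechanical system with two rf pump tones and joint rf and optical detection, for any optomechanical cooperativity and any mechanical temperature. For the parameters of the impedance-matching proposal of Eshaqi-Sani, Zippilli and Vitali, the limiting signal-to-noise ratio is 24 times their optimum at equal probe power, and 6 times at equal intracavity photon number. With ideal detection and negligible internal losses, a pulsed version has Heisenberg scaling in both time and photon number at any waveguide temperature.
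\end{abstract}

\maketitle

\section{Introduction}

Many precision measurements amount to detecting a small shift in the frequency of a resonator~\cite{Degen}. At radio frequencies (rf) the main obstacle is thermal noise, because a MHz transmission line carries thousands of photons per mode even at 0.1~K. Optoelectromechanical systems offer a way around it, since they connect an rf circuit to an optical field that is effectively at zero temperature~\cite{Taylor,Bagci}. Eshaqi-Sani, Zippilli and Vitali~\cite{EZV} showed that such a system, operated near impedance matching, diverts the thermal noise of the line to the optical port and so improves the detection of a capacitance change. Their gain is limited by residual mechanical noise, and it requires a large optomechanical cooperativity.

It is natural to ask what the best possible gain is. General bounds for adaptive metrology~\cite{DCS,WL} have been applied to a resonator in an unobserved thermal bath~\cite{Gorecki}, and to parametric oscillators with a monitored vacuum port~\cite{Blinova}. A readout line is neither of these, because it is both hot and imperfectly observed. Treating it as unobserved gives a value that the protocol of Ref.~\cite{EZV} already exceeds. Treating it as fully accessible leaves only the internal loss, and gives no bound for the circuit of Ref.~\cite{EZV}. Detector noise has been addressed with internal squeezing~\cite{Peano,Korobko} and criticality~\cite{Critical}. In particular, Ref.~\cite{Korobko} found the optimal sensitivity of a lossy cavity with internal and external squeezing.

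Here we derive the limit for a hot, imperfectly observed line under arbitrary control, and we show that an optoelectromechanical system attains it. The protocol measures the thermal noise of the line and subtracts it. One quadrature of the rf resonator is read optically without back-action. Together with the reflected rf field, it reveals the noise that entered the resonator. The resulting signal-to-noise ratio exceeds that of impedance matching by a factor that is unbounded as the rf detector becomes ideal.

We build on known tools. Two-tone back-action evasion goes back to Refs.~\cite{BVT,CMJ}, and it has been proposed for electromagnetic resonators as a way to increase the detection bandwidth~\cite{Wurtz,Kuenstner}. Canceling a thermal noise source by sensing it along two paths is familiar in electronics~\cite{Bruccoleri}. For ideal homodyne detection, the separation of a thermal bath into monitored and unmonitored channels is given in Ref.~\cite{OConnor}. The idea that monitoring an environment can restore Heisenberg scaling is due to work such as Ref.~\cite{Albarelli}. To our knowledge, the general limit for a hot line, its attainment by optical readout, and the finite-temperature Heisenberg protocol given below are new.

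Section~\ref{system} introduces the model. Section~\ref{sensing} derives the signal-to-noise ratio of the protocol, states the general limit and shows that the two agree. In Sec.~\ref{results} we compare with Ref.~\cite{EZV} for specific parameters, and Sec.~\ref{conclusions} concludes. The appendices contain the proof of the limit, the photon budget, and a comparison with internal squeezing.

\section{The system}\label{system}

We use the three-mode setup of Ref.~\cite{EZV}. An optical cavity $a_1$, with amplitude decay rate $\kappa$, and an rf resonator $a_2$, with frequency $\omega_{LC}$, are coupled to a mechanical mode $b$ with frequency $\omega_m$, damping rate $\gamma_m$ and thermal occupation $n_b$. The rf linewidth is $\gLC=\gamma_e+\gamma_i$. The rate $\gamma_e$ is the fixed coupling to the waveguide, and $\gamma_i$ is an internal loss, which is zero in Ref.~\cite{EZV}. Both rf baths have occupation $n$, and we write
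\begin{equation}
s=2n+1 .
\end{equation}

\subsection{The system Hamiltonian}

The optical cavity is pumped on the red sideband. The electromechanical interaction is proportional to $(b+b\da)(a_2+a_2\da)^2$. After linearization, a pump at $|\omega_{LC}-\omega_m|$ makes the term $a_2\da b$ resonant, and a pump at $\omega_{LC}+\omega_m$ does the same for $a_2\da b\da$. Reference~\cite{EZV} uses only the first pump. We use both, with amplitudes and phases chosen to give the same real coupling $g$.

From now on the operators describe fluctuations about the pump-induced mean fields, in the interaction picture. The rf quadratures are $X=a_2+a_2\da$ and $P=-i(a_2-a_2\da)$. The mechanical quadratures $x,p$ and the optical ones $x_1,p_1$ are defined in the same way. In the rotating wave approximation,
\begin{equation}\label{H}
H/\hbar=iG\,(b\da a_1-a_1\da b)+g\,X x .
\end{equation}
As in Ref.~\cite{EZV}, this requires the couplings and linewidths to be small compared with the detunings of all nonresonant processes. All our results refer to this linearized, Markovian model. The cooperativities are
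\begin{equation}
\Gamma_1=\frac{2G^2}{\kappa\gamma_m},\qquad
\Gamma_2=\frac{4g^2}{\gLC\gamma_m}.
\end{equation}

\subsection{The perturbed capacitance and the photon number}

The dominant effect of a change $C\to C(1+\epsilon)$ is a frequency shift~\cite{EZV}. It adds to Eq.~\eqref{H} the term
\begin{equation}
\theta\,a_2\da a_2,\qquad \theta=-\epsilon\,\omega_{LC}/2 .
\end{equation}
We keep only this term and work at the lowest order in $\theta$.

Pumps can amplify a probe, so the probe power alone is not a fair measure of resources. Following Refs.~\cite{LauClerk,Gorecki}, we also count the photons in the sensing mode. We denote by $N$ the time average of $\langle a_2\da a_2\rangle$, and by $N_c=|\langle a_2\rangle|^2$ its coherent part. Thus $N$ includes thermal photons and back-action heating. It does not include the off-resonant pumps, which enter the model only through $G$ and $g$.

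\section{Sensing}\label{sensing}

A resonant probe with amplitude $\beta=i|\beta|$ is sent along the waveguide. We measure the reflected rf field and the optical output by homodyne detection, with efficiencies $\eta>0$ and $\eta_o>0$.

\subsection{The quantum Langevin equations}

The quadratures obey
\begin{align}
\dot X&=-\tfrac{\gLC}{2}X+\theta P+F,\label{eqX}\\
\dot P&=-\tfrac{\gLC}{2}P-\theta X-2gx+2\sqrt{\gamma_e}\,|\beta|+F_P,\label{eqP}\\
\dot x&=-\tfrac{\gamma_m}{2}x+Gx_1+\sqrt{\gamma_m}\,x\inp,\label{eqx}\\
\dot x_1&=-\kappa x_1-Gx+\sqrt{2\kappa}\,x_1\inp,\label{eqx1}\\
\dot p&=-\tfrac{\gamma_m}{2}p+Gp_1-2gX+\sqrt{\gamma_m}\,p\inp,\label{eqp}\\
\dot p_1&=-\kappa p_1-Gp+\sqrt{2\kappa}\,p_1\inp.\label{eqp1}
\end{align}
Here $F=\sqrt{\gamma_e}X_e\inp+\sqrt{\gamma_i}X_i\inp$ is the thermal force on $X$, and $F_P$ is its counterpart for $P$. The inputs are independent white noises. Their symmetrized spectral densities are $s$ for the rf baths, $2n_b+1$ for the mechanical bath and $1$ for the light. The outputs that we measure are
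\begin{equation}
X_e\out=X_e\inp-\sqrt{\gamma_e}\,X,\qquad
p_1\out=p_1\inp-\sqrt{2\kappa}\,p_1 .
\end{equation}

The coupling $g$ acts in one direction only: $(x,x_1)$ drives the rf mode, which drives $(p,p_1)$. The system is therefore stable for every $g$. At $\theta=0$ the mechanical noise never reaches $X$. The probe produces the mean value $\bar P=4\sqrt{\gamma_e}|\beta|/\gLC$, so that
\begin{equation}
N_c=\bar P^2/4=4\gamma_e|\beta|^2/\gLC^2 ,
\end{equation}
exactly as in the bare rf resonator. To first order, the perturbation acts on $X$ as a constant force
\begin{equation}
\Phi=\theta\bar P,\qquad \Phi^2=4\theta^2N_c .
\end{equation}

\subsection{The measurement}

We integrate both records over a long time $\tau$. Only their zero-frequency components matter, so we set the time derivatives to zero. Equation~\eqref{eqX} then gives $X=2(\Phi+F)/\gLC$. With the detection model of Ref.~\cite{EZV}, the rf record divided by $\sqrt\eta$ is
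\begin{equation}\label{Y}
Y=X_e\inp-\sqrt{\gamma_e}\,X+\sqrt{(1-\eta)/\eta}\;f_e ,
\end{equation}
where $f_e$ is an independent white noise of unit density.

Eliminating $p$ and $p_1$ from Eqs.~\eqref{eqp} and \eqref{eqp1} gives
\begin{equation}
p_1\out=\frac{\Gamma_1-1}{\Gamma_1+1}\,p_1\inp
+\frac{2\sqrt{\Gamma_1}}{\Gamma_1+1}\left(p\inp-\sqrt{\Gamma_2\gLC}\,X\right).
\end{equation}
Optical detection adds noise of density $(1-\eta_o)/\eta_o$ to this signal. We rescale the optical record so that the coefficient of $X$ is $\gLC/2$. It then reads
\begin{equation}\label{Z}
Z=\Phi+F+\sqrt{\frac{\gLC B}{4\Gamma_2}}\;f_o ,
\end{equation}
where $f_o$ is a unit noise independent of the rf inputs and of $f_e$, and
\begin{equation}\label{B}
B=2n_b+\frac{(\Gamma_1+1)^2}{4\eta_o\Gamma_1}.
\end{equation}
All mechanical and optical noise enters through $B/\Gamma_2$.

\subsection{The signal-to-noise ratio}

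For a measured quantity $m$ we use the definition of Ref.~\cite{EZV},
\begin{equation}\label{defSNR}
\SNR=\theta^2\,\frac{(\partial_\theta\av m)^2}{{\rm Var}\,m}\bigg|_{\theta=0}.
\end{equation}
Let $\sigma=1+2\eta n$. Equations~\eqref{Y} and \eqref{Z} give the means
\begin{equation}
\av Y=-2\sqrt{\gamma_e}\,\Phi/\gLC,\qquad \av Z=\Phi ,
\end{equation}
and the zero-frequency spectra
\begin{gather}
S_{YY}=\sigma/\eta,\qquad S_{YZ}=-\sqrt{\gamma_e}\,s,\nonumber\\
S_{ZZ}=\gLC\left(s+\frac{B}{4\Gamma_2}\right).
\end{gather}
The two records are correlated because they contain the same thermal noise $X_e\inp$. It is useful to introduce the rate
\begin{equation}\label{gstar}
\gamma_*=\gamma_i+\gamma_e\,\frac{1-\eta}{1+2\eta n},\qquad
\xi_*=\frac{\gamma_*}{\gLC},
\end{equation}
and the weight $\lambda=\eta\sqrt{\gamma_e}\,s/\sigma$. They satisfy $\lambda\sqrt{\gamma_e}=\gLC-\gamma_*$. The combination $Z'=Z+\lambda Y$ is uncorrelated with $Y$, and
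\begin{equation}
\av{Z'}=(2\xi_*-1)\Phi,\qquad
S_{Z'Z'}=s\gamma_*+\frac{\gLC B}{4\Gamma_2}.
\end{equation}
The thermal noise has dropped from $s\gLC$ in $Z$ to $s\gamma_*$ in $Z'$.

For the best linear combination of two uncorrelated records the signal-to-noise ratios add. Hence $\SNR=\tau\av Y^2/S_{YY}+\tau\av{Z'}^2/S_{Z'Z'}$, that is,
\begin{equation}\label{SNR}
\SNR=\frac{4\theta^2\tau N_c}{s\gLC}
\left[4(1-\xi_*)+\frac{(1-2\xi_*)^2}{\xi_*+\dfrac{B}{4s\Gamma_2}}\right].
\end{equation}
The first term is the result $\SNR_0$ for the bare resonator. For $\gamma_i=0$ it equals $16|\beta|^2\epsilon^2\tau\eta\,\omega_{LC}^2/(\gLC^2\sigma)$, as in Ref.~\cite{EZV}.

\subsection{The relative signal-to-noise ratio}\label{relative}

The gain over the bare resonator is
\begin{equation}\label{r}
r=\frac{\SNR}{\SNR_0}
=1+\frac{(1-2\xi_*)^2}{4(1-\xi_*)\left(\xi_*+\dfrac{B}{4s\Gamma_2}\right)} .
\end{equation}
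This holds both at equal probe power and at equal $N_c$. There is no threshold in temperature, efficiency or cooperativity: $r>1$ for all $\Gamma_1,\Gamma_2>0$, unless $\xi_*=1/2$. As $\Gamma_2$ grows, $r$ increases to
\begin{equation}\label{rstar}
r_*=\frac{1}{4\xi_*(1-\xi_*)},
\end{equation}
which does not depend on $\Gamma_1$, $n_b$ or $\eta_o$.

We now compare with impedance matching, for $\gamma_i=0$ and $\eta<1$. The result of Ref.~\cite{EZV} at equal probe power can be written as
\begin{equation}\label{rEZV}
r_{\rm EZV}=\frac{1}{(1+w)^2\left[(1-w)^2+4\xi w\right]},\qquad
\xi=\frac{\varrho}{\sigma},
\end{equation}
with $\varrho=1+\eta u/2$. For three modes, $w=\Gamma_2/(\Gamma_1+1)$ and $u=4n_b/(\Gamma_1+1)$. The four-mode and nonreciprocal versions have the same form, with other values $w,u\ge0$.

In that protocol the extra damping lowers $N_c$ by the factor $(1+w)^2$. At equal $N_c$ its gain is therefore $R_{\rm EZV}=(1+w)^2r_{\rm EZV}$. Since $(1-w)^2+4\xi w=(w-1+2\xi)^2+4\xi(1-\xi)$,
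\begin{equation}\label{REZV}
\max_{w\ge0} R_{\rm EZV}=
\begin{cases}
\dfrac{1}{4\xi(1-\xi)} & \xi<1/2,\\[2mm]
1 & \xi\ge1/2 .
\end{cases}
\end{equation}
Equation~\eqref{rstar} is the same function evaluated at $\xi_*=(1-\eta)/\sigma$. In other words, our protocol replaces $\varrho\ge1$ by $1-\eta$.

It follows that $r_*>R_{\rm EZV}\ge r_{\rm EZV}$ for all parameters with $\xi_*\ne1/2$, even if impedance matching is granted an infinite $\Gamma_1$. For $\xi\ll1$ the optimum of Eq.~\eqref{rEZV} is close to $1/(16\xi)$, and
\begin{equation}\label{ratios}
\frac{r_*}{\max r_{\rm EZV}}\simeq\frac{4\varrho}{1-\eta},\qquad
\frac{r_*}{\max R_{\rm EZV}}\simeq\frac{\varrho}{1-\eta}.
\end{equation}

\subsection{The ultimate limit}\label{limit}

We next consider all protocols of the following kind. A protocol starts from a $\theta$-independent state and lasts a time $\tau$. It may couple the rf resonator to any auxiliary quantum systems, apply any $\theta$-independent operations and measurements adaptively, and send any coherent probe along the waveguide. It cannot change $\gamma_e$, $\gamma_i$ or $\eta$. It has no access to the internal bath, or to the thermal input before this reaches the resonator. The class includes any number of mechanical modes, nonreciprocal couplings, amplification, feedback and error correction.

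Suppose that the waveguide output is measured by homodyne detection, with a phase that may be chosen adaptively. We prove in Appendices~\ref{appF} and \ref{appR} that, for $\gamma_*>0$, every such protocol satisfies
\begin{equation}\label{bound}
\SNR\le\frac{4\theta^2\tau\,(N+\tfrac12)}{s\,\gamma_*}.
\end{equation}
The reason is that the observed waveguide is exactly equivalent to an unobserved one, at the same temperature and with rate $\gamma_*-\gamma_i$, together with $\theta$-independent operations. At $\eta=0$ we recover the large-$N$ bound of Ref.~\cite{Gorecki}.

A more elaborate receiver gains little. Let the output pass through a pure loss of transmissivity $\eta$, and then allow any quantum processing of it, including storage and coherent feedback. Then Eq.~\eqref{bound} holds with $s\gamma_*$ replaced by
\begin{equation}\label{Dgen}
D_{\rm any}=s\gamma_i+\gamma_e\,\frac{(1-\eta)(n+1)}{1+\eta n},
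\end{equation}
and
\begin{equation}\label{gap}
1\le\frac{s\gamma_*}{D_{\rm any}}\le1+\frac{1-\eta}{1+2\eta n}.
\end{equation}
The two limits thus nearly coincide whenever $\eta n\gg1$.

\subsection{Optimization as a function of $\Gamma_2$}

A large $\Gamma_2$ suppresses the readout noise but heats $P$, and the heating counts toward $N$. Appendix~\ref{appN} shows that
\begin{equation}\label{budget}
N=N_c+n+\delta N,\qquad 0\le\delta N\le h\,\Gamma_2 ,
\end{equation}
where $h=\gamma_mV_b/\gLC$ and
\begin{equation}\label{Vb}
V_b=1+\frac{2n_b}{1+\Gamma_1}\,\frac{2\kappa+\gamma_m(1+\Gamma_1)}{2\kappa+\gamma_m}
\end{equation}
is the variance of the laser-cooled quadrature $x$.

Using the identity $1/\xi_*=4(1-\xi_*)+(1-2\xi_*)^2/\xi_*$ and $(1-2\xi_*)^2\le1$, Eq.~\eqref{SNR} gives
\begin{equation}
\SNR\ge\frac{4\theta^2\tau N_c}{s\gamma_*}\left(1-\frac{B}{4s\xi_*\Gamma_2}\right).
\end{equation}
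We insert $N_c\ge N-n-h\Gamma_2$ and choose $\Gamma_2=\sqrt{NB/(4s\xi_*h)}$. The result is
\begin{equation}\label{attain}
\SNR\ge\frac{4\theta^2\tau N}{s\gamma_*}
\left[1-\frac nN-\sqrt{\frac{hB}{s\xi_*N}}\,\right],
\end{equation}
whenever the bracket is positive. The bracket tends to one as $N\to\infty$, for any fixed $\Gamma_1>0$, $n_b$ and $\eta_o>0$.

Equations~\eqref{bound} and \eqref{attain} together determine the optimum over all protocols with homodyne detection of the waveguide:
\begin{equation}\label{main}
\lim_{N\to\infty}\lim_{\tau\to\infty}\,\sup\frac{\SNR}{\epsilon^2\tau N}
=\frac{\omega_{LC}^2}{(2n+1)\left(\gamma_i+\gamma_e\dfrac{1-\eta}{1+2\eta n}\right)} .
\end{equation}
No additional mode, nonreciprocal coupling or nonclassical state can improve this coefficient. Internal squeezing provides a second way to reach it, at the price of operating near a parametric threshold (Appendix~\ref{appP}).

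\subsection{Ideal detection and Heisenberg scaling}

For $\eta=1$ and $\gamma_i=0$ the rate $\gamma_*$ vanishes at every temperature. Equation~\eqref{SNR} then gives $\SNR\ge16\theta^2\tau N_c\Gamma_2/(\gLC B)$. With $\Gamma_2=(N-n)/(2h)$ we have $N_c\ge(N-n)/2$, and so
\begin{equation}\label{N2}
\SNR\ge\frac{4\theta^2\tau\,(N-n)^2}{\gamma_mV_bB}.
\end{equation}
This is quadratic in the photon number, whereas impedance matching remains linear. The rf linewidth has dropped out, and the waveguide temperature enters only through the offset $n$.

If mechanical decoherence is also negligible, the scaling becomes quadratic in time as well. Set $\gamma_m=0$, prepare the mechanical mode in its ground state, and switch off the laser and the probe. The rf resonator starts in thermal equilibrium. Take any smooth real function $f$ with $f(0)=f(\tau)=0$, and shape the rf pumps so that
\begin{equation}\label{pulse}
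2g(t)=\dot f(t)+\tfrac{\gLC}{2}f(t).
\end{equation}

Now $X_e\inp=Y+\sqrt{\gLC}\,X$, and Eq.~\eqref{eqX} becomes
\begin{equation}
\dot X=\tfrac{\gLC}{2}X+\theta P+\sqrt{\gLC}\,Y .
\end{equation}
We multiply by $f$, integrate by parts and use $\dot p=-2gX$. This gives the exact identity
\begin{equation}\label{ptilde}
\tilde p\equiv p(\tau)-\sqrt{\gLC}\int_0^\tau\! fY\,dt
=p(0)+\theta\int_0^\tau\! fP\,dt .
\end{equation}
The thermal force on $X$ has canceled completely.

The quadrature $x$ is constant. At $\theta=0$, Eqs.~\eqref{eqP} and \eqref{pulse} give $P(t)=P_{\rm th}(t)-f(t)x$, where $P_{\rm th}$ is the thermal solution without coupling. Since $\av{x^2}=1$,
\begin{equation}
N=n+\frac1{4\tau}\int_0^\tau f^2dt .
\end{equation}

At time $\tau$ we measure the mechanical quadrature $(x+p)/\sqrt2$, by an ideal transfer to the light. Subtracting the weighted rf record yields $z=(x+\tilde p)/\sqrt2$. At $\theta=0$ this variable is a standard Gaussian, so ${\rm Var}\,z^2=2$. The noise $P_{\rm th}$ is independent of $x$ and $p(0)$, and Eq.~\eqref{ptilde} therefore gives
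\begin{equation}
\av{z^2}=1-\theta\int_0^\tau f^2dt+O(\theta^2).
\end{equation}
With $m=z^2$ in Eq.~\eqref{defSNR} we obtain
\begin{equation}\label{HL}
\SNR=8\,\theta^2\tau^2\,(N-n)^2
\end{equation}
for every $\tau$, $\gLC$ and $n$. For comparison, the best Gaussian state of a perfectly isolated resonator gives $8\theta^2\tau^2N(N+1)$~\cite{Monras}. A hot, ideally homodyned waveguide thus costs nothing at leading order in $N$. The fully monitored parametric oscillator of Ref.~\cite{Blinova}, with vacuum input, gives a stationary signal-to-noise ratio proportional to $N^3\tau$. Equation~\eqref{HL} exceeds it at long times.

\section{Results}\label{results}

We evaluate the formulas above for the parameters of Ref.~\cite{EZV}, choosing its most favorable configuration, namely three modes with the higher mechanical frequency. The values are $\omega_{LC}=5$~MHz, $\omega_m=8$~MHz, $\gLC=6$~kHz, $\gamma_i=0$, $\gamma_m=500$~Hz, $\Gamma_1=60$, $n=2618$, $n_b=1636$ and $\eta=0.09$. We assume a poor optical detector, $\eta_o=0.09$, which gives $B\simeq3444$. Table~\ref{table} shows the resulting gains.

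\begin{table}[t]
\caption{Gain over the bare rf resonator, at equal probe power $|\beta|^2$ and at equal coherent photon number $N_c$. The first two rows are Eqs.~\eqref{rEZV} and \eqref{REZV}, optimized over $w$. The others are Eq.~\eqref{r} with $\Gamma_1=60$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{$\eta=0.09$} & \multicolumn{2}{c}{$\eta=0.9$}\\
Held fixed & $|\beta|^2$ & $N_c$ & $|\beta|^2$ & $N_c$\\
\hline
Ref.~\cite{EZV}, $\Gamma_1=60$ & 5.3 & 20.5 & 6.2 & 24.2\\
Ref.~\cite{EZV}, $\Gamma_1\to\infty$ & 29.8 & 118 & 295 & 1180\\
This work, $\Gamma_2=30$ & 34.6 & 34.6 & 46.4 & 46.4\\
This work, $\Gamma_2=60$ & 54.3 & 54.3 & 91.5 & 91.5\\
This work, $\Gamma_2=600$ & 114 & 114 & 848 & 848\\
Limit $r_*$ & 130 & 130 & 11800 & 11800
\end{tabular}
\end{ruledtabular}
\end{table}

The improvement does not rely on stronger couplings. At $\Gamma_2=30$ the cooperativities of the two tones add up to about the value used for impedance matching. The signal-to-noise ratio is then already 6.5 times larger at equal probe power, and 1.7 times larger at equal $N_c$.

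At $\Gamma_2=600$, which corresponds to $g\simeq21$~kHz, these factors become 21 and 5.6. For $\kappa\gg\gamma_m\Gamma_1$ we have $h\simeq4.6$, so the heating is below $3\times10^3$ photons. With $N=10^6$ the protocol then reaches 87\% of the bound~\eqref{bound}. By Eq.~\eqref{gap}, no quantum receiver can exceed that bound by more than 0.2\%.

\subsection{Effect of the detection efficiency}

At $\eta=0.09$, the gain per photon comes mostly from removing the mechanical noise. Impedance matching could recover about 91\% of the limit per photon, but only for $\Gamma_1\gg2\eta n_b\simeq300$.

The two protocols differ more as the rf detector improves. At fixed $\Gamma_1$ the gain of impedance matching saturates, because mechanical noise dominates. Even for infinite $\Gamma_1$ it reaches only a fraction of about $1-\eta$ of the limit, as Eq.~\eqref{ratios} shows. At $\eta=0.9$ and $\Gamma_2=600$, our protocol exceeds the optimum of Ref.~\cite{EZV} for $\Gamma_1=60$ by a factor of about 136 at equal probe power, and 35 at equal $N_c$.

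\subsection{Effect of the temperature}

For $\gamma_i=0$, Eq.~\eqref{main} takes the form
\begin{equation}
\frac{\SNR}{\epsilon^2\tau N}\to\frac{\omega_{LC}^2}{\gLC}
\left(\frac{1}{2n+1}+\frac{\eta}{1-\eta}\right).
\end{equation}
The first term is the limit for an unobserved waveguide. The second is the contribution of the rf record, and at fixed $\eta$ it does not depend on the temperature. Internal loss behaves differently, because its noise leaves no trace in an accessible output from which it could be subtracted. It dominates once $\gamma_i>\gamma_e(1-\eta)/\sigma$, and then the gain is bounded by $r_*\simeq\gLC/(4\gamma_*)$ for $\gamma_*\ll\gLC$. The values in Table~\ref{table}, like those of Ref.~\cite{EZV}, therefore assume a strongly overcoupled resonator.

\section{Conclusions}\label{conclusions}

We have found the optimal long-time precision per photon for sensing the capacitance of an rf resonator through a hot, imperfectly detected waveguide. It is given by Eq.~\eqref{main}. A three-mode optoelectromechanical system attains it once a second rf tone and an optical homodyne detector are added. The protocol improves on the optimum of impedance matching and has no threshold in the optomechanical cooperativity. In the ideal case it recovers Heisenberg scaling at any waveguide temperature.

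Three qualifications apply. The bound is attained asymptotically, for $N\gg n$, and we have not found the optimum at small $N$. For receivers other than homodyne detection, the optimum is fixed only up to the factor in Eq.~\eqref{gap}. Finally, the results concern small shifts in the linearized rotating-wave model, so in a given device the usable values of $\Gamma_2$, $N$ and $\theta$ are finite.

\appendix

\section{Growth of the Fisher information}\label{appF}

In Appendices~\ref{appF} and \ref{appR} we write $a=a_2$ and $\DD[L]\rho=L\rho L\da-\{L\da L,\rho\}/2$. Let $\rho$ be the state of the resonator and of everything that the protocol retains, including classical records. Suppose that
\begin{equation}\label{ME}
\dot\rho=-i\theta[a\da a,\rho]+\gamma_\downarrow\DD[a]\rho
+\gamma_\uparrow\DD[a\da]\rho+\mathcal C_t\rho ,
\end{equation}
where $\mathcal C_t$ generates arbitrary $\theta$-independent operations and $\gamma_\downarrow\ge\gamma_\uparrow$. Then the quantum Fisher information obeys
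\begin{equation}\label{QFI}
\FF(\tau)\le\frac{4\tau(N+\frac12)}{D},\qquad D=\gamma_\downarrow+\gamma_\uparrow .
\end{equation}
This is a case of the bounds of Refs.~\cite{DCS,WL,Gorecki}. We recall its derivation, following Ref.~\cite{WL}, under the usual assumption that the expectation values below exist.

Define $\Lambda$ by $\partial_\theta\rho=\{\Lambda,\rho\}/2$, so that $\FF=\av{\Lambda^2}$ and
\begin{equation}
\dot\FF=2\,{\rm Tr}(\Lambda\,\partial_\theta\dot\rho)-{\rm Tr}(\Lambda^2\dot\rho).
\end{equation}
A dissipator $\DD[L]$ contributes $-\av{[L,\Lambda]\da[L,\Lambda]}$ to $\dot\FF$. Operations that do not depend on $\theta$ cannot increase $\FF$. Hence
\begin{equation}
\dot\FF\le2i\av{[a\da a,\Lambda]}-\gamma_\downarrow A_\downarrow^2-\gamma_\uparrow A_\uparrow^2 ,
\end{equation}
with $A_\downarrow^2=\av{[a,\Lambda]\da[a,\Lambda]}$ and $A_\uparrow^2=\av{[a\da,\Lambda]\da[a\da,\Lambda]}$.

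Let $N_t=\av{a\da a}$. Since $[a\da a,\Lambda]=a\da[a,\Lambda]-{\rm h.c.}$, the Cauchy--Schwarz inequality bounds the modulus of its mean by $2\sqrt{N_t}A_\downarrow$. Using $aa\da$ in place of $a\da a$ gives the second bound $2\sqrt{N_t+1}A_\uparrow$. We average the two with weights $\gamma_\downarrow/D$ and $\gamma_\uparrow/D$, and maximize over $A_\downarrow$ and $A_\uparrow$:
\begin{align}
\dot\FF&\le\gamma_\downarrow\Big(\tfrac{4\sqrt{N_t}}{D}A_\downarrow-A_\downarrow^2\Big)
+\gamma_\uparrow\Big(\tfrac{4\sqrt{N_t+1}}{D}A_\uparrow-A_\uparrow^2\Big)\nonumber\\
&\le\frac4D\left(N_t+\frac{\gamma_\uparrow}{D}\right).
\end{align}
Integrating from $\FF(0)=0$ and using $\gamma_\uparrow\le D/2$ proves Eq.~\eqref{QFI}. The quantum Cram\'er--Rao inequality~\cite{BC} gives $\SNR\le\theta^2\FF$ for every measurement.

\section{Reduction of the observed waveguide to an unobserved bath}\label{appR}

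We now bring every protocol of Sec.~\ref{limit} to the form~\eqref{ME}. A coherent probe is equivalent to a driving Hamiltonian and a known displacement of the output, so it is part of $\mathcal C_t$.

Write the thermal input as $c\inp=\sqrt{n+1}\,c_1+\sqrt n\,c_2\da$, where $c_1$ and $c_2$ are vacuum fields. They couple to the resonator through
\begin{equation}
L_1=\sqrt{\gamma_e(n+1)}\,a,\qquad L_2=-\sqrt{\gamma_e n}\,a\da ,
\end{equation}
and their outputs are $c_j\out=c_j-L_j$. This reproduces $c\out=c\inp-\sqrt{\gamma_e}\,a$ and the dissipator $\gamma_e\LL_n$, where
\begin{equation}
\LL_n=(n+1)\DD[a]+n\DD[a\da].
\end{equation}
The detection loss introduces a third vacuum field $v$, whose coupling operator is zero. The field that reaches the receiver is
\begin{equation}\label{d}
d=\sqrt{\eta(n+1)}\,c_1\out+\sqrt{\eta n}\,c_2^{{\rm out}\dagger}+\sqrt{1-\eta}\,v .
\end{equation}
A unitary mixing of $(c_1,c_2,v)$ preserves the vacuum and the total dissipator. It mixes the outputs and the coupling operators in the same way.

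\subsection{Homodyne detection}

In each infinitesimal time step the phase $\phi$ is fixed by earlier records. The receiver measures $e^{i\phi}d+{\rm h.c.}=\sqrt\sigma\,(c_m\out+{\rm h.c.})$, where
\begin{equation}
c_m=\frac{e^{i\phi}\sqrt{\eta(n+1)}\,c_1+e^{-i\phi}\sqrt{\eta n}\,c_2+e^{i\phi}\sqrt{1-\eta}\,v}{\sqrt\sigma}
\end{equation}
is a normalized vacuum field. Its coupling operator is
\begin{equation}
L_m=\sqrt{\frac{\eta\gamma_e}{\sigma}}\,A_\phi,\qquad
A_\phi=(n+1)e^{i\phi}a-ne^{-i\phi}a\da .
\end{equation}
The two fields orthogonal to $c_m$ are unobserved. Together they contribute $\gamma_e\LL_n-\DD[L_m]$.

Let $X_\phi=e^{i\phi}a+e^{-i\phi}a\da$. Expanding both sides shows that
\begin{equation}\label{identity}
s\,\LL_n=\DD[A_\phi]+n(n+1)\,\DD[X_\phi].
\end{equation}
Indeed, on the right the coefficient of $\DD[a]$ is $(n+1)^2+n(n+1)=s(n+1)$, that of $\DD[a\da]$ is $n^2+n(n+1)=sn$, and the cross terms cancel. This identity is the decomposition of Ref.~\cite{OConnor} for an unsqueezed bath. Since $\sigma=\eta s+1-\eta$, it implies
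\begin{align}
\gamma_e\LL_n-\DD[L_m]={}&\gamma_e\frac{1-\eta}{\sigma}\,\LL_n\nonumber\\
&+\frac{\eta\gamma_e\,n(n+1)}{\sigma}\,\DD[X_\phi].\label{residual}
\end{align}

The first term on the right does not depend on $\phi$. The second term, and the monitored channel with its record, are $\theta$-independent operations, which we include in $\mathcal C_t$. Adding the internal bath $\gamma_i\LL_n$ gives Eq.~\eqref{ME} with $\gamma_\downarrow=\gamma_*(n+1)$ and $\gamma_\uparrow=\gamma_*n$. Thus $D=s\gamma_*$, and Eq.~\eqref{bound} follows.

\subsection{Arbitrary receiver}

Define the independent vacuum fields
\begin{align}
c_+&=\frac{\sqrt{\eta(n+1)}\,c_1+\sqrt{1-\eta}\,v}{\sqrt{1+\eta n}},\nonumber\\
c_-&=\frac{\sqrt{1-\eta}\,c_1-\sqrt{\eta(n+1)}\,v}{\sqrt{1+\eta n}} .
\end{align}
Equation~\eqref{d} becomes $d=\sqrt{1+\eta n}\,c_+\out+\sqrt{\eta n}\,c_2^{{\rm out}\dagger}$, which does not involve $c_-\out$.

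We give the protocol full control of $c_+\out$ and $c_2\out$. This can only enlarge the set of allowed strategies, and it makes these two channels part of $\mathcal C_t$. The remaining field $c_-$ is a pure-loss channel with coupling operator $\sqrt{(1-\eta)/(1+\eta n)}\,L_1$. Hence Eq.~\eqref{ME} holds with
\begin{equation}
\gamma_\downarrow=(n+1)\left(\gamma_i+\gamma_e\frac{1-\eta}{1+\eta n}\right),\qquad
\gamma_\uparrow=n\gamma_i ,
\end{equation}
and $D=D_{\rm any}$.

The rates $s\gamma_*$ and $D_{\rm any}$ share the term $s\gamma_i$. The ratio of their other terms is
\begin{equation}
\frac{s(1+\eta n)}{(n+1)\sigma}=1+\frac{n}{n+1}\,\frac{1-\eta}{\sigma},
\end{equation}
which proves Eq.~\eqref{gap}.

\section{The photon budget}\label{appN}

Equations~\eqref{eqx} and \eqref{eqx1} form a closed system. Put $U=\av{x^2}-1$, $W=\av{x_1^2}-1$ and $K=\av{xx_1}$. In the steady state,
\begin{align}
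\gamma_mU-2GK&=2\gamma_mn_b,\nonumber\\
\kappa W+GK&=0,\nonumber\\
(\kappa+\gamma_m/2)K&=G(W-U).
\end{align}
The last two equations give $K=-GU/[\kappa+\gamma_m(1+\Gamma_1)/2]$. The first then gives Eq.~\eqref{Vb} for $V_b=1+U$.

At $\theta=0$ we have $\av{X^2}=s$ and $P=\bar P+P_{\rm th}+\delta P$, with $\av{P_{\rm th}^2}=s$ and
\begin{equation}
\delta P(t)=-2g\int_0^\infty e^{-\gLC t'/2}\,x(t-t')\,dt' .
\end{equation}
The last term has zero mean and is independent of $P_{\rm th}$. By the triangle inequality, $\av{\delta P^2}\le(4g/\gLC)^2V_b$. Since $N=(\av{X^2}+\av{P^2}-2)/4$, we obtain Eq.~\eqref{budget} with
\begin{equation}
\delta N=\tfrac14\av{\delta P^2}\le\frac{4g^2V_b}{\gLC^2}=h\,\Gamma_2 .
\end{equation}

\section{Comparison with internal squeezing}\label{appP}

The coefficient in Eq.~\eqref{main} is the thermal counterpart of the optimum for internal squeezing~\cite{Peano,Korobko}, and that technique also attains it. Take $g=0$ and $0<\xi_*<1$. Modulate the capacitance at $2\omega_{LC}$, so that $X$ decays at the rate $k=\gLC-\gamma_*=\lambda\sqrt{\gamma_e}$ and $P$ at the rate $\gamma_*$.

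Let $W_e=Y+\sqrt{\gamma_e}X$, which is the sum of the waveguide input and the detector noise. Write $F=\lambda W_e+F_\perp$. Then $F_\perp$ is uncorrelated with $W_e$ and has density $s\gamma_*$. At zero frequency $kX=\Phi+F$, and therefore
\begin{equation}
Y=-\frac{\sqrt{\gamma_e}}{k}\,(\Phi+F_\perp),\qquad
\SNR=\frac{4\theta^2\tau N_c}{s\gamma_*}.
\end{equation}
The quadrature variances are $s/[2(1-\xi_*)]$ and $s/(2\xi_*)$, so that $N-N_c=(s\,r_*-1)/2$. This overhead does not grow with $N$. At long times Eq.~\eqref{bound} is thus tight up to an additive constant in $N$.

For the parameters of Sec.~\ref{results} with $\eta=0.09$, the overhead is $3.4\times10^5$ photons, and the modulation must be held within 0.4\% of the instability threshold. The optical protocol at $\Gamma_2=600$ has an overhead below $6\times10^3$ photons and no instability.

\begin{thebibliography}{99}

\bibitem{Degen} C. L. Degen, F. Reinhard, and P. Cappellaro, Quantum sensing, Rev. Mod. Phys. {\bf 89}, 035002 (2017).

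\bibitem{Taylor} J. M. Taylor, A. S. S{\o}rensen, C. M. Marcus, and E. S. Polzik, Laser cooling and optical detection of excitations in a LC electrical circuit, Phys. Rev. Lett. {\bf 107}, 273601 (2011).

\bibitem{Bagci} T. Bagci {\it et al.}, Optical detection of radio waves through a nanomechanical transducer, Nature {\bf 507}, 81 (2014).

\bibitem{EZV} N. Eshaqi-Sani, S. Zippilli, and D. Vitali, Optics-assisted enhanced sensing at radio frequencies in an optoelectromechanical system, arXiv:2401.07887.

\bibitem{DCS} R. Demkowicz-Dobrza\'nski, J. Czajkowski, and P. Sekatski, Adaptive quantum metrology under general Markovian noise, Phys. Rev. X {\bf 7}, 041009 (2017).

\bibitem{WL} K. Wan and R. Lasenby, Bounds on adaptive quantum metrology under Markovian noise, Phys. Rev. Research {\bf 4}, 033092 (2022).

\bibitem{Gorecki} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, and L. Maccone, Interplay between time and energy in bosonic noisy quantum metrology, arXiv:2409.18791.

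\bibitem{Blinova} P. Blinova and K. Wang, Critical quantum metrology in the output of an optical parametric oscillator, arXiv:2609.15974.

\bibitem{Peano} V. Peano, H. G. L. Schwefel, Ch. Marquardt, and F. Marquardt, Intracavity squeezing can enhance quantum-limited optomechanical position detection through deamplification, Phys. Rev. Lett. {\bf 115}, 243603 (2015).

\bibitem{Korobko} M. Korobko, J. S\"udbeck, S. Steinlechner, and R. Schnabel, Fundamental sensitivity limit of lossy cavity-enhanced interferometers with external and internal squeezing, arXiv:2307.09130.

\bibitem{Critical} Criticality enables optimal quantum sensing with noisy detectors, arXiv:2612.51024.

\bibitem{BVT} V. B. Braginsky, Y. I. Vorontsov, and K. S. Thorne, Quantum nondemolition measurements, Science {\bf 209}, 547 (1980).

\bibitem{CMJ} A. A. Clerk, F. Marquardt, and K. Jacobs, Back-action evasion and squeezing of a mechanical resonator using a cavity detector, New J. Phys. {\bf 10}, 095010 (2008).

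\bibitem{Wurtz} K. Wurtz {\it et al.}, Cavity entanglement and state swapping to accelerate the search for axion dark matter, PRX Quantum {\bf 2}, 040350 (2021).

\bibitem{Kuenstner} S. E. Kuenstner {\it et al.}, Quantum metrology of low-frequency electromagnetic modes with frequency upconverters, Phys. Rev. Research {\bf 7}, 013281 (2025).

\bibitem{Bruccoleri} F. Bruccoleri, E. A. M. Klumperink, and B. Nauta, Wide-band CMOS low-noise amplifier exploiting thermal noise canceling, IEEE J. Solid-State Circuits {\bf 39}, 275 (2004).

\bibitem{OConnor} E. O'Connor, F. Albarelli, and M. G. Genoni, Homodyne unravelling and parameter estimation in squeezed thermal baths, arXiv:2610.37438.

\bibitem{Albarelli} F. Albarelli, M. A. C. Rossi, D. Tamascelli, and M. G. Genoni, Restoring Heisenberg scaling in noisy quantum metrology by monitoring the environment, Quantum {\bf 2}, 110 (2018).

\bibitem{LauClerk} H.-K. Lau and A. A. Clerk, Fundamental limits and non-reciprocal approaches in non-Hermitian quantum sensing, Nat. Commun. {\bf 9}, 4320 (2018).

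\bibitem{Monras} A. Monras, Optimal phase measurements with pure Gaussian states, Phys. Rev. A {\bf 73}, 033821 (2006).

\bibitem{BC} S. L. Braunstein and C. M. Caves, Statistical distance and the geometry of quantum states, Phys. Rev. Lett. {\bf 72}, 3439 (1994).

\end{thebibliography}

\end{document}
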